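\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\numberwithin{equation}{section}

\newcommand{\dT}{\mathbb{T}}
\newcommand{\dG}{\mathbb{G}}
\newcommand{\dI}{\mathbb{I}}
\newcommand{\dR}{\mathbb{R}}
\newcommand{\dE}{\mathbb{E}}
\newcommand{\dP}{\mathbb{P}}
\newcommand{\dX}{\mathbb{X}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\rI}{\mathrm{I}}
\newcommand{\veps}{\varepsilon}
\newcommand{\wh}{\widehat}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\vect}{\operatorname{vec}}
\newcommand{\liml}{\overset{\mathcal{L}}{\longrightarrow}}
\newcommand{\as}{\qquad\text{a.s.}}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Proposition}[Lemma]{Proposition}
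\theoremstyle{remark}
\newtheorem{Remark}[Lemma]{Remark}

\title{A short proof of the limit theorems for least squares estimators of bifurcating autoregressive processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorems of Bercu, de Saporta and G\'egout-Petit on least squares estimation for asymmetric $p$th-order bifurcating autoregressive processes: the almost sure rate of convergence, the quadratic strong law and the central limit theorem. The almost sure results follow from a fourth moment bound and the classical strong law for martingale differences, used first along the individuals and then along the generations. The quadratic strong law comes out in matrix form, so that the variance and covariance estimators are handled together.
\end{abstract}

\section{Introduction}

A bifurcating autoregressive (BAR) process describes a quantity measured on the cells of a lineage. Cell $k$ divides into cells $2k$ and $2k+1$, and the value carried by each daughter is an affine function of the values of her closest ancestors, plus a noise. At order one,
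\[
X_{2k}=a_0+a_1X_k+\veps_{2k},\qquad X_{2k+1}=b_0+b_1X_k+\veps_{2k+1},
\]
where the noises of two sisters may be correlated. The symmetric model goes back to Cowan and Staudte \cite{CS}. We refer to Huggins and Basawa \cite{HB} for higher orders, to Zhou and Basawa \cite{ZB} for least squares (LS) estimation, and to Guyon \cite{Guy} for the asymmetric model and its study through bifurcating Markov chains.

Bercu, de Saporta and G\'egout-Petit \cite{BSG} treated the asymmetric model of any order $p$, with a noise that need not be identically distributed. They obtained an almost sure rate, a quadratic strong law (QSL) and a central limit theorem (CLT) for the LS estimator, and the corresponding results for the estimators of the noise parameters. Their proof of the QSL splits a self-normalized quadratic form into several sums. These are controlled by a Riccati equation for matrices of growing size, a strong law for martingale transforms, and a lemma of Wei \cite{Wei}. The argument is then run a second time for the covariance estimator. The same decomposition was later used for missing data \cite{SGM1}, integer-valued processes \cite{Bla} and random coefficients \cite{BB}, and a general strong law for martingales on Galton--Watson trees was developed in \cite{SGM2}.

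Our aim is to prove all the main results of \cite{BSG} without this machinery. Since the sample size doubles at each generation, the main martingale $M_n$, once divided by $2^{n/2}$, is a stable first-order autoregression. It is bounded in $L^4$, which gives the rate. The QSL is the law of large numbers for its square, and follows from one conditional expectation. The only limit theorems needed are the textbook strong law and CLT for martingale differences.

Several ingredients come from earlier work. The martingale $M_n$, the filtration by sister pairs and the recursion for the design matrix are those of \cite{BSG}, where this filtration serves only for the CLT. At order one and with independent identically distributed noise, Bercu and Blandin \cite{BB} already derived the convergence of the design matrix from uniform moment bounds and a strong law along the individuals. Fourth moments were used to prove strong laws for bifurcating Markov chains in \cite{BDG}. Viewing an exponentially normalized martingale as a geometric average of its increments is a familiar device in distributional limit theory, see \cite[Chapter 8]{HL}. What we add is the direct route to the QSL and to the noise estimators in Sections~\ref{sec:qsl} and~\ref{sec:noise}, together with the reduction of Section~\ref{sec:mom}, which makes plain moment bounds available under the hypotheses of \cite{BSG}.

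Sections~\ref{sec:model} and~\ref{sec:LS} introduce the model, the estimators and the hypotheses. Section~\ref{sec:mart} presents the martingale tools, and the results are stated in Section~\ref{sec:main}. Sections~\ref{sec:mom} to~\ref{sec:clt} contain the proofs. Appendix~\ref{app:burk} recalls the proof of a moment inequality, and Appendix~\ref{app:indep} discusses the independence hypothesis.

\section{Bifurcating autoregressive processes}\label{sec:model}

Write $\dG_n=\{2^n,\dots,2^{n+1}-1\}$ for the $n$th generation and $\dT_n=\dG_0\cup\dots\cup\dG_n$, so that $|\dT_n|=2^{n+1}-1$. Fix $p\geq1$. The initial values $X_k$, $k\in\dT_{p-1}$, are arbitrary real random variables. For $k\geq 2^{p-1}$, let $\dX_k=(X_k,X_{[k/2]},\dots,X_{[k/2^{p-1}]})^t$. The BAR($p$) process is defined by
\begin{equation}\label{bar}
\dX_{2k}=A\dX_k+(a_0+\veps_{2k})e_1,\qquad \dX_{2k+1}=B\dX_k+(b_0+\veps_{2k+1})e_1 .
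\end{equation}
Here $e_1=(1,0,\dots,0)^t\in\dR^p$, and $A$, $B$ are the companion matrices
\[
Ax=\Bigl(\sum_{i=1}^pa_ix_i,\,x_1,\dots,x_{p-1}\Bigr)^t,\qquad
Bx=\Bigl(\sum_{i=1}^pb_ix_i,\,x_1,\dots,x_{p-1}\Bigr)^t .
\]
We assume throughout that, for some norm $\|\cdot\|_\circ$ on $\dR^p$ and some $\beta<1$,
\begin{equation}\label{contract}
\|Ax\|_\circ\leq\beta\|x\|_\circ\quad\text{and}\quad\|Bx\|_\circ\leq\beta\|x\|_\circ\qquad\text{for all }x\in\dR^p .
\end{equation}
The symbol $\|\cdot\|$ is kept for the Euclidean norm of vectors and the Frobenius norm of matrices.

\begin{Remark}
Condition \eqref{contract} is the contraction property of \cite{BSG}, in any norm. The choice of the norm matters when $p\geq2$, because then $\|Ae_1\|\geq1$. For instance, if $\sum_{i\geq1}|a_i|<1$ and $\sum_{i\geq1}|b_i|<1$, one can take $\|x\|_\circ=\max_i r^{i-1}|x_i|$ with $r<1$ close to $1$.
\end{Remark}

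\section{Least-squares estimation}\label{sec:LS}

For $k\geq2^{p-1}$, the model reads $Z_k=\theta^tY_k+V_k$, where
\[
Z_k=\begin{pmatrix}X_{2k}\\X_{2k+1}\end{pmatrix},\quad
Y_k=\begin{pmatrix}1\\ \dX_k\end{pmatrix},\quad
V_k=\begin{pmatrix}\veps_{2k}\\ \veps_{2k+1}\end{pmatrix},\quad
\theta=\begin{pmatrix}a_0&\cdots&a_p\\ b_0&\cdots&b_p\end{pmatrix}^{t}.
\]
For $n\geq p$, let $\dI_n=\{2^{p-1},\dots,2^n-1\}$. The LS estimator based on the observation of $\dT_n$ is the $(p+1)\times2$ matrix
\[
\wh\theta_n=S_{n-1}^{-1}\sum_{k\in\dI_n}Y_kZ_k^t,\qquad\text{where}\qquad S_{n-1}=\sum_{k\in\dI_n}Y_kY_k^t .
\]
We shall see that $S_n$ is almost surely invertible for $n$ large. The finitely many undefined inverses and estimators may be given arbitrary values, with no effect on any limit.

For $k\in\dG_n$, the residual is $\wh V_k=Z_k-\wh\theta_n^{\,t}Y_k$. Set
\[
\wh\Gamma_n=\frac1{|\dT_{n-1}|}\sum_{k\in\dI_n}\wh V_k\wh V_k^t,\qquad
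\Gamma_n=\frac1{|\dT_{n-1}|}\sum_{k\in\dI_n}V_kV_k^t,\qquad
\Gamma=\begin{pmatrix}\sigma^2&\rho\\ \rho&\sigma^2\end{pmatrix}.
\]
The estimator $\wh\sigma_n^2$ of the noise variance $\sigma^2$ is half the trace of $\wh\Gamma_n$, and the estimator $\wh\rho_n$ of the covariance $\rho$ between sisters is its off-diagonal entry. We define $\sigma_n^2$ and $\rho_n$ from $\Gamma_n$ in the same way.

Let $\cF_n=\sigma\{X_k,\ k\in\dT_n\}$. In the following hypotheses, taken from \cite{BSG}, $n\geq p-1$, $k\in\dG_n$ and $j\in\dG_{n+1}$ are arbitrary, and all relations hold almost surely.
\begin{description}
\item[(H.1)] $\dE[\veps_j|\cF_n]=0$ and $\dE[\veps_j^2|\cF_n]=\sigma^2>0$.
\item[(H.2)] $\dE[\veps_{2k}\veps_{2k+1}|\cF_n]=\rho$ with $|\rho|<\sigma^2$, and the pairs $V_k$, $k\in\dG_n$, are conditionally independent given $\cF_n$.
\item[(H.3)] $\veps_j\in L^4$ and $\sup_n\max_j\dE[\veps_j^4|\cF_n]<\infty$.
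\item[(H.4)] $\dE[\veps_j^4|\cF_n]=\tau^4$ and $\dE[\veps_{2k}^2\veps_{2k+1}^2|\cF_n]=\nu^2<\tau^4$.
\item[(H.5)] $\veps_j\in L^8$ and $\sup_n\max_j\dE[\veps_j^8|\cF_n]<\infty$.
\end{description}
The suprema in (H.3) and (H.5) are allowed to be random.

\begin{Remark}\label{rem:indep}
Independence in (H.2) means mutual independence of the sister pairs. This is how it is used in \cite[Section 10]{BSG} and stated in \cite{SGM1}. If the noises were only independent two by two, the QSL and the CLT would be false, see Appendix~\ref{app:indep}.
\end{Remark}

\section{Martingale approach}\label{sec:mart}

We keep the main martingale in matrix form and normalize it deterministically:
\[
M_n=\sum_{k\in\dI_n}Y_kV_k^t,\qquad U_n=2^{-n/2}M_n,\qquad L_n=2^{-n}S_{n-1}.
\]
Then
\begin{equation}\label{err}
2^{n/2}(\wh\theta_n-\theta)=L_n^{-1}U_n .
\end{equation}
Let $\cG_k=\sigma\{X_j,\ j\leq2k+1\}$, so that $\cF_n=\cG_{2^n-1}$. For $k\in\dG_n$, the $\sigma$-algebra $\cG_{k-1}$ is generated by $\cF_n$ and the pairs $V_j$ with $2^n\leq j<k$. By (H.2), $V_k$ has the same conditional law given $\cG_{k-1}$ as given $\cF_n$. This is our only use of independence. In particular,
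\begin{equation}\label{mds}
\dE[V_k|\cG_{k-1}]=0,\qquad\dE[V_kV_k^t|\cG_{k-1}]=\Gamma .
\end{equation}

We rely on three classical facts. In each of them, $(D_k)_{k\geq1}$ is a sequence of square integrable random vectors or matrices of fixed size, adapted to a filtration $(\cH_k)$.

\begin{Lemma}[Strong law]\label{lem:lln}
If $(D_k)$ is bounded in $L^2$, then
\[
\sum_{k=1}^ND_k=\sum_{k=1}^N\dE[D_k|\cH_{k-1}]+o(N)\as
\]
\end{Lemma}

Indeed, the martingale $\sum_k k^{-1}(D_k-\dE[D_k|\cH_{k-1}])$ is bounded in $L^2$, so it converges and Kronecker's lemma applies.

\begin{Lemma}[Fourth moment]\label{lem:burk}
If $\dE[D_k|\cH_{k-1}]=0$ for all $k$, then
\[
\dE\|D_1+\dots+D_N\|^4\leq16N^2\sup_k\dE\|D_k\|^4 .
\]
\end{Lemma}

Up to the constant, this is a consequence of Burkholder's inequality \cite[Chapter 2]{HH}. A direct proof is given in Appendix~\ref{app:burk}.

\begin{Lemma}[CLT]\label{lem:clt}
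Let the $D_k$ be vectors with $\dE[D_k|\cH_{k-1}]=0$. Assume that, as $N\to\infty$ along some sequence of integers,
\[
\frac1N\sum_{k=1}^N\dE[D_kD_k^t|\cH_{k-1}]\to\Sigma\qquad\text{and}\qquad\frac1{N^2}\sum_{k=1}^N\dE[\|D_k\|^4|\cH_{k-1}]\to0
\]
in probability, where $\Sigma$ is deterministic. Then $N^{-1/2}\sum_{k=1}^ND_k\liml\cN(0,\Sigma)$ along this sequence.
\end{Lemma}

This is \cite[Corollary 3.1]{HH} applied to each linear form of $D_k$, the second condition implying the conditional Lindeberg condition.

\section{Main results}\label{sec:main}

Put $\overline a=(a_0+b_0)/2$, $\overline{a^2}=(a_0^2+b_0^2)/2$, $\overline A=(A+B)/2$ and $\lambda=\overline a(\rI_p-\overline A)^{-1}e_1$. Let $\ell$ be the unique solution of $\ell=T+\frac12(A\ell A^t+B\ell B^t)$, where
\[
T=(\sigma^2+\overline{a^2})e_1e_1^t+\tfrac12(a_0A+b_0B)\lambda e_1^t+\tfrac12e_1\lambda^t(a_0A+b_0B)^t .
\]
Existence and uniqueness are checked in Section~\ref{sec:design}. We write $\vect$ for the stacking of columns and $\otimes$ for the Kronecker product.

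\begin{Proposition}\label{prop:S}
Under \textup{(H.1)} to \textup{(H.3)},
\[
\lim_{n\to\infty}\frac{S_n}{|\dT_n|}=L=\begin{pmatrix}1&\lambda^t\\ \lambda&\ell\end{pmatrix}\as
\]
and $L$ is positive definite.
\end{Proposition}

The first theorem describes the martingale.

\begin{Theorem}\label{th:M}
Under \textup{(H.1)} to \textup{(H.3)}, for every $\delta>1/2$,
\begin{gather}
M_n^tS_{n-1}^{-1}M_n=o(n^\delta)\as\label{M1}\\
\lim_{n\to\infty}\frac1n\sum_{k=p}^nM_k^tS_{k-1}^{-1}M_k=(p+1)\Gamma\as\label{M2}\\
\frac1{\sqrt{|\dT_{n-1}|}}\vect(M_n)\liml\cN(0,\Gamma\otimes L).\label{M3}
\end{gather}
\end{Theorem}

The next two give the almost sure behavior of the estimators.

\begin{Theorem}\label{th:theta}
Under \textup{(H.1)} to \textup{(H.3)}, $\wh\theta_n\to\theta$ almost surely and, for every $\delta>1/2$,
\begin{equation}\label{rate}
\|\wh\theta_n-\theta\|^2=o\Bigl(\frac{n^\delta}{|\dT_{n-1}|}\Bigr)\as
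\end{equation}
In particular, this is $\cO(\log|\dT_{n-1}|/|\dT_{n-1}|)$. Moreover,
\begin{equation}\label{qsl}
\lim_{n\to\infty}\frac1n\sum_{k=p}^n|\dT_{k-1}|(\wh\theta_k-\theta)^tL(\wh\theta_k-\theta)=(p+1)\Gamma\as
\end{equation}
\end{Theorem}

\begin{Theorem}\label{th:noise}
Under \textup{(H.1)} to \textup{(H.3)}, $\wh\Gamma_n\to\Gamma$ almost surely, and
\begin{gather}
\lim_{n\to\infty}\frac1n\sum_{k\in\dI_n}(\wh V_k-V_k)(\wh V_k-V_k)^t=(p+1)\Gamma\as\label{N1}\\
\lim_{n\to\infty}\frac{|\dT_n|}n(\wh\Gamma_n-\Gamma_n)=2(p+1)\Gamma\as\label{N2}
\end{gather}
\end{Theorem}

The last one gives their asymptotic normality.

\begin{Theorem}\label{th:clt}
Under \textup{(H.1)} to \textup{(H.3)},
\begin{equation}\label{C1}
\sqrt{|\dT_{n-1}|}\,\vect(\wh\theta_n-\theta)\liml\cN(0,\Gamma\otimes L^{-1}).
\end{equation}
If \textup{(H.4)} and \textup{(H.5)} hold as well, then
\begin{align}
\sqrt{|\dT_{n-1}|}\,(\wh\sigma_n^2-\sigma^2)&\liml\cN\Bigl(0,\frac{\tau^4-2\sigma^4+\nu^2}2\Bigr),\label{C2}\\
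\sqrt{|\dT_{n-1}|}\,(\wh\rho_n-\rho)&\liml\cN(0,\nu^2-\rho^2).\label{C3}
\end{align}
\end{Theorem}

\begin{Remark}
These statements contain all those of \cite[Section 5]{BSG}. Since
\[
\tr(M^tQM)=\vect(M)^t(\rI_2\otimes Q)\vect(M),
\]
the traces of \eqref{M1}, \eqref{M2} and \eqref{qsl} give the bound and the two quadratic laws of that paper, with limit $2(p+1)\sigma^2$. The traces of \eqref{N1} and \eqref{N2} give its results on $\wh\sigma_n^2$, and their off-diagonal entries give its results on $\wh\rho_n$. Some sums in \cite{BSG} start at a different index, which changes finitely many terms and none of the limits.

We need no moment of the initial values, and \eqref{M3} and \eqref{C1} do not require (H.4) or (H.5). The exponent $\delta>1/2$ already appears in \cite[Section 8]{BSG}, where it comes from Wei's lemma.
\end{Remark}

\section{Moment bounds}\label{sec:mom}

We first replace the random bound in (H.3) by a constant. Consider the following condition on a process satisfying \eqref{bar}.
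\begin{description}
\item[(B)] There is a filtration $(\cG_k)_{k\geq2^{p-1}-1}$ such that the initial values are bounded and measurable for its first $\sigma$-algebra, $V_k$ is $\cG_k$-measurable, \eqref{mds} holds, and $\dE[\|V_k\|^4|\cG_{k-1}]\leq C$ for all $k$ and some constant $C$.
\end{description}

\begin{Lemma}\label{lem:red}
It suffices to prove Proposition~\ref{prop:S}, Theorems~\ref{th:M} to~\ref{th:noise} and \eqref{C1} with \textup{(B)} in place of \textup{(H.1)} to \textup{(H.3)}.
\end{Lemma}

\begin{proof}
Assume (H.1) to (H.3), let $\kappa_k=\dE[\|V_k\|^4|\cG_{k-1}]$, and fix an integer $c$. On an enlarged space, take independent $\cN(0,\Gamma)$ vectors $\xi_k$, independent of the process. Replace $V_k$ by $\xi_k$ on the $\cG_{k-1}$-measurable event $\{\kappa_k>c\}$, and replace by $0$ each initial value of modulus greater than $c$. The process built by \eqref{bar} from these data satisfies (B) for the filtration $\cG_k\vee\sigma\{\xi_j,\ j\leq k\}$, with the same $\theta$ and $\Gamma$. It coincides with the original process on
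\[
\Omega_c=\Bigl\{\sup_k\kappa_k\leq c,\ \max_{k\in\dT_{p-1}}|X_k|\leq c\Bigr\},
\]
and $\dP(\Omega_c)\to1$ as $c\to\infty$ by (H.3). So the almost sure statements carry over. The convergences in law carry over too: the limit laws do not depend on $c$, and the laws of the two processes differ by at most $1-\dP(\Omega_c)$ in total variation.
\end{proof}

From now on we assume (B), except in the proof of \eqref{C2} and \eqref{C3}, and we set $\cF_n=\cG_{2^n-1}$. For $k\in\dG_n$, the vector $Y_k$ is measurable for $\cF_n\subset\cG_{k-1}$.

\begin{Lemma}\label{lem:L4}
The sequences $(Y_k)$, $(Y_kV_k^t)$ and $(U_n)$ are bounded in $L^4$.
\end{Lemma}

\begin{proof}
Let $m_n=\max_{k\in\dG_n}(\dE\|\dX_k\|_\circ^4)^{1/4}$. By \eqref{bar}, \eqref{contract} and Minkowski's inequality, $m_{n+1}\leq\beta m_n+C'$ for a constant $C'$. As $m_{p-1}$ is finite, $(m_n)$ is bounded. Next, $\dE\|Y_kV_k^t\|^4\leq C\,\dE\|Y_k\|^4$. Finally, $M_n$ is a sum of fewer than $2^n$ martingale differences $Y_kV_k^t$, so Lemma~\ref{lem:burk} gives $\dE\|M_n\|^4=\cO(4^n)$.
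\end{proof}

\section{Proof of Proposition~\ref{prop:S}}\label{sec:design}

Relation \eqref{bar} can be written $Y_{2k}=\bA Y_k+\veps_{2k}e$ and $Y_{2k+1}=\bB Y_k+\veps_{2k+1}e$, with
\[
\bA=\begin{pmatrix}1&0\\a_0e_1&A\end{pmatrix},\qquad\bB=\begin{pmatrix}1&0\\b_0e_1&B\end{pmatrix},\qquad e=\begin{pmatrix}0\\e_1\end{pmatrix}.
\]
The matrices $D_k=Y_{2k}Y_{2k}^t+Y_{2k+1}Y_{2k+1}^t$ are bounded in $L^2$, their sum over $\dI_n$ is $S_n-S_{p-1}$, and
\[
\dE[D_k|\cG_{k-1}]=\bA Y_kY_k^t\bA^t+\bB Y_kY_k^t\bB^t+2\sigma^2ee^t .
\]
Applying Lemma~\ref{lem:lln} and dividing by $2^{n+1}$, we get
\begin{equation}\label{recL}
L_{n+1}=\tfrac12(\bA L_n\bA^t+\bB L_n\bB^t)+\sigma^2ee^t+o(1)\as
\end{equation}

If $f$ is a strict contraction of a finite-dimensional normed space and $z_{n+1}=f(z_n)+o(1)$, then $z_n$ tends to the unique fixed point $z$ of $f$, because $\|z_{n+1}-z\|\leq\gamma\|z_n-z\|+o(1)$ with $\gamma<1$. We use this twice. The upper left entry of $L_n$ tends to $1$. By \eqref{recL}, its lower left block $\lambda_n$ satisfies
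\[
\lambda_{n+1}=\overline ae_1+\overline A\lambda_n+o(1),
\]
so $\lambda_n\to\lambda$ by \eqref{contract}. Its lower right block $\ell_n$ then satisfies
\[
\ell_{n+1}=T+\tfrac12(A\ell_nA^t+B\ell_nB^t)+o(1).
\]
The map $Q\mapsto\frac12(AQA^t+BQB^t)$ contracts by a factor $\beta^2$ the norm $\sup|u^tQv|$, where $u,v$ range over the dual unit ball of $\|\cdot\|_\circ$. Hence $\ell$ is well defined and $\ell_n\to\ell$. We have proved that $L_n\to L$ almost surely.

It remains to see that the positive semidefinite matrix $L$ is definite. Let $u=(u_0,\dots,u_p)^t$ satisfy $u^tLu=0$. Passing to the limit in \eqref{recL} gives
\[
0=\tfrac12(\bA^tu)^tL(\bA^tu)+\tfrac12(\bB^tu)^tL(\bB^tu)+\sigma^2u_1^2 ,
\]
so all three terms vanish. Thus $u_1=0$, and $\bA^tu=(u_0,u_2,\dots,u_p,0)^t$ has the same property as $u$. By iteration, $u_1=\dots=u_p=0$, and then $u_0^2=u^tLu=0$. \qed

\section{Proof of Theorems~\ref{th:M} and~\ref{th:theta}}\label{sec:qsl}

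The almost sure statements all follow from the next lemma. The CLT \eqref{M3} is proved in Section~\ref{sec:clt}.

\begin{Lemma}\label{lem:key}
Almost surely, $\|U_n\|^2=o(n^\delta)$ for every $\delta>1/2$, and $\sum_{k=p}^n\|U_k\|^2=\cO(n)$. If $(Q_n)$ is any sequence of random matrices tending almost surely to $L^{-1}$, then
\begin{equation}\label{key}
\lim_{n\to\infty}\frac1n\sum_{k=p}^nU_k^tQ_kU_k=(p+1)\Gamma\as
\end{equation}
\end{Lemma}

\begin{proof}
By Lemma~\ref{lem:L4}, the series $\sum_n n^{-2\delta}\|U_n\|^4$ has finite expectation, so its terms tend to $0$ almost surely. This is the first claim.

Let $W_n=U_n^tL^{-1}U_n$. We have $M_{n+1}=M_n+\sum_{k\in\dG_n}Y_kV_k^t$, where the $Y_k$ are $\cF_n$-measurable. By \eqref{mds}, the $V_k$ are centered and uncorrelated given $\cF_n$, each with covariance $\Gamma$. Therefore
\[
\dE[M_{n+1}^tL^{-1}M_{n+1}|\cF_n]=M_n^tL^{-1}M_n+\tr\bigl(L^{-1}(S_n-S_{n-1})\bigr)\Gamma .
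\]
Since $2^{-n}(S_n-S_{n-1})=2L_{n+1}-L_n\to L$, dividing by $2^{n+1}$ gives
\[
\dE[W_{n+1}|\cF_n]=\tfrac12W_n+\tfrac12(p+1)\Gamma+o(1)\as
\]
The sequence $(W_n)$ is bounded in $L^2$, so Lemma~\ref{lem:lln} applies along the generations:
\[
\sum_{k=p}^nW_{k+1}=\frac12\sum_{k=p}^nW_k+\frac n2(p+1)\Gamma+o(n)\as
\]
The two sums differ by $W_{n+1}-W_p$, which is $o(n)$ by the first claim. This proves \eqref{key} for $Q_k=L^{-1}$. Taking the trace, we obtain $\sum_{k=p}^n\|U_k\|^2=\cO(n)$. Consequently $\sum_{k=p}^n\|Q_k-L^{-1}\|\,\|U_k\|^2=o(n)$, which gives \eqref{key} in general.
\end{proof}

\begin{proof}[Proof of \eqref{M1}, \eqref{M2} and Theorem~\ref{th:theta}]
By \eqref{err},
\begin{align*}
M_n^tS_{n-1}^{-1}M_n&=U_n^tL_n^{-1}U_n,\\
|\dT_{n-1}|(\wh\theta_n-\theta)^tL(\wh\theta_n-\theta)&=(1-2^{-n})\,U_n^tL_n^{-1}LL_n^{-1}U_n .
\end{align*}
Both right-hand sides have the form $U_n^tQ_nU_n$ with $Q_n\to L^{-1}$. The bound on $\|U_n\|$ gives \eqref{M1} and \eqref{rate}, while \eqref{key} gives \eqref{M2} and \eqref{qsl}.
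\end{proof}

\section{Proof of Theorem~\ref{th:noise}}\label{sec:noise}

For $k\in\dG_n$, we have $\wh V_k-V_k=-(\wh\theta_n-\theta)^tY_k$. Hence, by \eqref{err}, for $n$ large,
\begin{align}
\sum_{k\in\dG_n}(\wh V_k-V_k)(\wh V_k-V_k)^t&=U_n^tL_n^{-1}(2L_{n+1}-L_n)L_n^{-1}U_n,\label{sq}\\
\sum_{k\in\dG_n}(\wh V_k-V_k)V_k^t&=-U_n^tL_n^{-1}\Delta_{n+1},\label{cross}
\end{align}
where $\Delta_{n+1}=2^{-n/2}(M_{n+1}-M_n)=\sqrt2\,U_{n+1}-U_n$. Convergence \eqref{N1} follows at once from \eqref{sq} and \eqref{key}.

The matrices $U_n^tL^{-1}\Delta_{n+1}$ are martingale differences bounded in $L^2$, so their partial sums are $o(n)$ by Lemma~\ref{lem:lln}. Replacing $L^{-1}$ by $L_n^{-1}$ changes the $n$th term by $o(1)(\|U_n\|^2+\|U_{n+1}\|^2)$, hence the partial sums by $o(n)$, thanks to Lemma~\ref{lem:key}. Thus \eqref{cross} gives $\sum_{k\in\dI_n}(\wh V_k-V_k)V_k^t=o(n)$. Writing $\wh V_k=(\wh V_k-V_k)+V_k$ and expanding, we find
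\[
|\dT_{n-1}|(\wh\Gamma_n-\Gamma_n)=n(p+1)\Gamma+o(n)\as
\]
This is \eqref{N2}, since $|\dT_n|/|\dT_{n-1}|\to2$. Finally, Lemma~\ref{lem:lln} applied to $V_kV_k^t$ shows that $\Gamma_n\to\Gamma$, so $\wh\Gamma_n\to\Gamma$ almost surely. \qed

\section{Proof of Theorem~\ref{th:clt}}\label{sec:clt}

We apply Lemma~\ref{lem:clt} with the filtration $(\cG_k)$ along $N=|\dT_{n-1}|=2^n-1$, setting $D_k=0$ for $k<2^{p-1}$.

\begin{proof}[Proof of \eqref{M3} and \eqref{C1}]
Take $D_k=\vect(Y_kV_k^t)=V_k\otimes Y_k$. Then
\[
\frac1N\sum_{k=1}^N\dE[D_kD_k^t|\cG_{k-1}]=\Gamma\otimes\frac{S_{n-1}}{|\dT_{n-1}|}\longrightarrow\Gamma\otimes L\as
\]
The fourth moment condition holds because $(D_k)$ is bounded in $L^4$. This proves \eqref{M3}. As $\vect(\wh\theta_n-\theta)=(\rI_2\otimes S_{n-1}^{-1})\vect(M_n)$, Proposition~\ref{prop:S} and Slutsky's lemma give \eqref{C1}.
\end{proof}

\begin{proof}[Proof of \eqref{C2} and \eqref{C3}]
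We return to the original process, under (H.1) to (H.5). By \eqref{N2}, $\sqrt N(\wh\Gamma_n-\Gamma_n)\to0$ almost surely, so it is enough to treat $\sigma_n^2$ and $\rho_n$. Take
\[
D_k=\tfrac12(\veps_{2k}^2+\veps_{2k+1}^2)-\sigma^2\qquad\text{or}\qquad D_k=\veps_{2k}\veps_{2k+1}-\rho .
\]
Up to a constant independent of $n$, $\sum_{k=1}^ND_k$ equals $N(\sigma_n^2-\sigma^2)$ or $N(\rho_n-\rho)$, respectively. By (H.4), these martingale differences have constant conditional variances, equal to $(\tau^4-2\sigma^4+\nu^2)/2$ and $\nu^2-\rho^2$. By (H.5), $\sup_k\dE[D_k^4|\cG_{k-1}]$ is almost surely finite. Lemma~\ref{lem:clt} concludes the proof.
\end{proof}

\appendix

\section{On the fourth moment inequality}\label{app:burk}

We prove Lemma~\ref{lem:burk}. In a Euclidean space, expand the square of $\|x\|^2+2\langle x,y\rangle+\|y\|^2$, then use the Cauchy--Schwarz inequality and $2\|x\|\|y\|\leq\|x\|^2+\|y\|^2$. This gives
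\[
\|x+y\|^4\leq\|x\|^4+4\|x\|^2\langle x,y\rangle+8\|x\|^2\|y\|^2+3\|y\|^4 .
\]
Let $d=\sup_k(\dE\|D_k\|^4)^{1/2}$, which we may assume finite, and $s_N=(\dE\|D_1+\dots+D_N\|^4)^{1/2}$. Take $x=D_1+\dots+D_N$ and $y=D_{N+1}$. The term linear in $y$ has mean zero, so
\[
s_{N+1}^2\leq s_N^2+8s_Nd+3d^2\leq(s_N+4d)^2 .
\]
Hence $s_N\leq4Nd$. \qed

\section{On the independence hypothesis}\label{app:indep}

This appendix is not used in the proofs. It justifies Remark~\ref{rem:indep} by adapting the classical construction of pairwise independent variables as products of signs; see \cite{Jan} for counterexamples to the CLT under pairwise independence.

Take $p=1$, $\theta=0$ and $X_1=0$, so that $X_k=\veps_k$ for $k\geq2$. Let $s_{n,i}^{(r)}$, for $r\in\{1,2\}$, $n\geq1$ and $0\leq i\leq n$, be independent symmetric signs. If $k\in\dG_n$ has binary expansion $1d_1\dots d_n$, set
\[
\veps_k=\sum_{r=1}^2s_{n,0}^{(r)}\prod_{i=1}^n\bigl(s_{n,i}^{(r)}\bigr)^{d_i}.
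\]
Different generations are independent, and within a generation the $\veps_k$ are independent two by two. All the moment conditions of (H.1) to (H.5) hold, with $\sigma^2=2$, $\rho=0$, $\tau^4=8$ and $\nu^2=4$. By Chebyshev's inequality and the Borel--Cantelli lemma, $S_n/|\dT_n|\to\mathrm{diag}(1,2)$ almost surely.

For $n\geq1$, sum over $d_1,\dots,d_n$. Each entry of $M_{n+1}-M_n$ is then a sum of at most four terms of the form
\[
\pm\prod_{i=1}^n\bigl(1+s_{n+1,i}^{(r)}\bigr)\qquad\text{or}\qquad\pm\prod_{i=1}^n\bigl(1+s_{n,i}^{(q)}s_{n+1,i}^{(r)}\bigr),
\]
and each such term is nonzero with probability $2^{-n}$. So $M_n$ is almost surely constant from some generation on. The left-hand sides of \eqref{M2}, \eqref{M3}, \eqref{qsl} and \eqref{C1} therefore have limit zero, and these four statements fail.

\end{document}
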